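\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem*{Remarks}{Remarks}

\begin{document}

\title[Fixed points on equal blow-ups of $\CP^2$]
{Counting fixed points on equal symplectic blow-ups of $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon and Kessler proved that, when $1/\eps$ is an integer, the $k$-fold
symplectic blow-up of $\CP^2$ with all sizes equal to $\eps$ has no effective
two-torus action if $k\geq 4$ and no effective circle action if
$(k-1)\eps\geq 1$. We deduce this from one localization identity and the
adjunction formula. The proof needs no moduli spaces of holomorphic curves,
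no blowing down, and no classification of actions.
\end{abstract}

\maketitle

\section{Circle actions in dimension four}
\label{sec:actions}

\subsection*{Fixed points}

Throughout, $(M,\omega)$ is a closed, connected, simply connected symplectic
four-manifold, and all actions are symplectic and effective. We identify
$H^2(M)$ with $H_2(M)$ by Poincar\'e duality, write $c_1$ for $c_1(TM)$, and
use the same letter for an oriented surface and for its homology class.

Fix a circle action on $M$, with generating vector field $\xi$. Since
$H^1(M;\R)=0$, there is a moment map $\Phi\colon M\to\R$, with
$d\Phi=-\iota(\xi)\omega$. We recall some standard facts; see
\cite{atiyah,karshon}. Each fixed point $x$ is the centre of a Darboux chart
in which
$$ \lambda\cdot(z_1,z_2)=(\lambda^a z_1,\lambda^b z_2), \qquad
   \Phi=\Phi(x)+\tfrac12\left(a|z_1|^2+b|z_2|^2\right). $$
The coprime integers $a,b$ are the \emph{weights} at $x$. The sets $F_-$ and
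$F_+$ on which $\Phi$ is minimal and maximal are connected, and each is a
point or a symplectic surface. When $F_\pm$ is a point, we let it stand for
the zero class in $H_2(M)$. The remaining fixed points, called
\emph{interior}, form a finite set $P$. The weights at $p\in P$ have opposite
signs; we denote them by $u_p$ and $-v_p$, with $u_p,v_p\geq1$. A circle
action and its fixed point set have the same Euler characteristic, so
\begin{equation} \label{euler}
   \chi(M)=\chi(F_-)+\chi(F_+)+|P| .
\end{equation}

\subsection*{Gradient spheres}

Choose an invariant compatible almost complex structure $J$ that is standard
in the above charts near the isolated fixed points. The gradient of $\Phi$
for the metric $\omega(\cdot,J\cdot)$ is $-J\xi$. Its flow and the circle
action combine into an action of $\C^\times$. The closure $C$ of a
non-constant $\C^\times$-orbit is called a \emph{gradient sphere}
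\cite{AH,audin}, \cite[Section 3]{karshon}. It is a topological sphere,
consisting of the orbit and two fixed points, its lower and upper
\emph{poles}. The tangent planes of the orbit are spanned by $\xi$ and
$J\xi$, so $C$ has positive symplectic area. The circle rotates $C$ with some
\emph{speed} $w\geq 1$. Near a pole $x$ there are three possibilities.
\begin{itemize}
\item[(a)] The pole is an interior point $p$. Then $C$ is a coordinate axis
in the chart. So exactly two gradient spheres contain $p$: a sphere $U_p$ of
speed $u_p$ going up from $p$, and a sphere $D_p$ of speed $v_p$ going down
from $p$.
\item[(b)] The pole lies on a fixed surface. By the stable manifold theorem,
$C$ is the only gradient sphere through $x$, it is smooth at $x$, and its
tangent plane there is the complex line normal to the surface.
\item[(c)] The pole is an isolated extremum, with weights $a,b$. In the
chart, $C$ is a coordinate axis or a curve $z_1^{|b|}=cz_2^{|a|}$ with
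$c\neq0$.
\end{itemize}

\subsection*{Invariant curves}

By an \emph{invariant curve} we mean a gradient sphere or a fixed surface,
oriented by $\omega$.

\begin{Lemma} \label{curves}
Let $C$ and $C'$ be distinct invariant curves.
\begin{enumerate}
\item $c_1\cdot C\leq C\cdot C+2$.
\item If $C$ meets $C'$, then $C\cdot C'>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A connected embedded symplectic surface $\Sigma$ satisfies the adjunction
formula $c_1\cdot\Sigma=\Sigma\cdot\Sigma+\chi(\Sigma)$. This proves (1) when
$C$ is smooth. Singularities occur only in case (c). There, replace the
equation of $C$ by $z_1^{|b|}-cz_2^{|a|}=\eta\rho(z)$, where $\rho$ is a
cut-off function equal to $1$ near the origin and $\eta\neq0$ is small. Where
$\rho=1$ this is a smooth complex curve, and elsewhere it is $C^1$-close to
$C$. We obtain an embedded symplectic surface homologous to $C$. It is
connected, because the Milnor fibre of an isolated plane curve singularity is
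connected \cite{milnor}. So (1) holds in this case too.

The curves $C$ and $C'$ can meet only at poles. In cases (a) and (c) they are
locally distinct irreducible complex curves in $\C^2$. In case (b) they are
transverse and their tangent planes are complex lines. Thus every common
point contributes positively to $C\cdot C'$.
\end{proof}

\section{Equal symplectic blow-ups}
\label{sec:blowups}

The \emph{size} of a symplectic surface is its area divided by $2\pi$.
Normalize the Fubini--Study form so that a line in $\CP^2$ has size one. Let
$(M_k,\omega_\eps)$ be the result of $k$ simultaneous symplectic blow-ups of
$\CP^2$, each with an exceptional divisor of size $\eps$; see
\cite[Section 7.1]{MS} for the construction. Put $N=1/\eps$.

We will use only the classical invariants of this manifold. It is simply
connected, and $\chi(M_k)=k+3$. The class $L$ of a line and the classes
$E_1,\ldots,E_k$ of the exceptional divisors form an orthogonal basis of
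$H_2(M_k;\Z)$, with $L\cdot L=1$ and $E_i\cdot E_i=-1$. In this basis,
$$ c_1=3L-\sum_i E_i, \qquad
   \Omega:=\frac{N}{2\pi}[\omega_\eps]=NL-\sum_i E_i . $$

Given a circle action on $(M_k,\omega_\eps)$, write an invariant curve as
$C=dL-\sum m_iE_i$. We call $d=L\cdot C$ its \emph{degree}, $\deg C$. Part
(1) of Lemma~\ref{curves} and the positivity of $\Omega\cdot C$ become
\begin{equation} \label{numerical}
   \sum_i m_i(m_i-1)\leq(d-1)(d-2)
   \qquad\text{and}\qquad \sum_i m_i<Nd .
\end{equation}

\section{Circle and torus actions on equal blow-ups}
\label{sec:statement}

Our purpose is to give a short proof of the following theorem of Karshon and
Kessler \cite[Theorem 4.1]{KK}.

\begin{Theorem} \label{main}
Suppose that $N=1/\eps$ is a positive integer.
\begin{enumerate}
\item If a two dimensional torus acts on $(M_k,\omega_\eps)$, then $k\leq3$.
\item If a circle acts on $(M_k,\omega_\eps)$, then $(k-1)\eps<1$.
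\end{enumerate}
\end{Theorem}

\begin{Remarks}
\begin{enumerate}
\item
The proof in \cite{KK} finds an invariant holomorphic sphere in each class
$E_i$, by Gromov compactness and automatic regularity. It then blows these
spheres down, recognizes the result as $\CP^2$ from the classifications of
toric and circle actions, and analyzes the equivariant blow-ups of $\CP^2$.
Kessler \cite{kessler} and Pinsonnault \cite{pinsonnault} treated other
values of $\eps$, and Karshon, Kessler and Pinsonnault \cite{counting}
treated unequal sizes. These works describe the actions, which is more than
we do, and they all rely on existence theorems for holomorphic curves.

\item
Here we look only at the curves that the action itself provides. We show that
their degrees are non-negative. Localization then writes $L\cdot L=1$ as a
sum of non-negative terms, and this leaves room for very few fixed points.

\item
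The tools are not new. Gradient spheres are due to Audin \cite{audin} and to
Ahara and Hattori \cite{AH}. Localizing a product of degree two classes that
vanish at chosen fixed components is a familiar device; see, for example,
Tolman \cite{tolman}. Adjunction and positivity of area are used to control
the signs of the coefficients of a curve by Lalonde and Pinsonnault
\cite[Lemma 2.7]{LP} and, together with the Cauchy--Schwarz inequality, by
J.~Li and T.-J.~Li \cite{LL}. A soft argument for a related statement, that
there are only finitely many toric actions, appears in \cite{finite}.
\end{enumerate}
\end{Remarks}

\section{Localization}
\label{sec:localization}

We return to the general setting of Section~\ref{sec:actions}. The
localization theorem \cite{AB,BV} states that, for an equivariant cohomology
class $\beta$ on a closed oriented $S^1$-manifold $X$,
$$ \int_X\beta=\sum_F\int_F\frac{\beta|_F}{e(\nu_F)} . $$
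Here $F$ runs over the components of the fixed point set and $e(\nu_F)$ is
the equivariant Euler class of the normal bundle. We choose the generator $t$
of $H^2(BS^1;\Z)$ so that the representation of weight $a$ has Euler class
$-at$.

Let $A\in H^2(M;\Z)$. Because $M$ is simply connected and $H^3(BS^1;\Z)=0$,
the Serre spectral sequence shows that $A$ extends to a class
$\tilde A\in H^2_{S^1}(M;\Z)$. Its restriction to a fixed point $x$ is
$f(x)\,t$, where $f$ is an integer valued function that is constant on each
fixed component. After adding a multiple of $t$ to $\tilde A$, we may assume
that $f(F_-)=0$. Put $h=f(F_+)$.

Let $C$ be a gradient sphere of speed $w$, with lower pole $x$ and upper pole
$y$. It is equivariantly homeomorphic to a round sphere rotating with speed
$w$, and localization on that sphere gives
\begin{equation} \label{sphere}
   f(y)-f(x)=w\,(A\cdot C).
\end{equation}
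Suppose that both poles are interior, so that $w=u_x=v_y$. The equivariant
first Chern class of $TM$ restricts at each $p\in P$ to $(v_p-u_p)t$. Hence
\begin{equation} \label{chern}
   w\,(c_1\cdot C)=(w-u_y)-(v_x-w)=2w-v_x-u_y .
\end{equation}

\begin{Lemma} \label{identity}
Suppose that $A\cdot A>0$ and that $A\cdot C\geq0$ for every invariant curve
$C$. Then $h\geq1$, every $p\in P$ satisfies
\begin{equation} \label{bounds}
   f(p)\geq v_p\,(A\cdot D_p), \qquad h-f(p)\geq u_p\,(A\cdot U_p),
\end{equation}
and
\begin{equation} \label{square}
   A\cdot A=h\,(A\cdot F_-+A\cdot F_+)+\sum_{p\in P}\tau_p,
   \qquad\text{where}\quad \tau_p=\frac{f(p)\,(h-f(p))}{u_pv_p}.
\end{equation}
In particular, $\tau_p\geq(A\cdot D_p)(A\cdot U_p)\geq0$.
\end{Lemma}

\begin{proof}
By \eqref{sphere}, $f$ does not decrease from the lower pole of a gradient
sphere to its upper pole. Every gradient sphere can be continued, by spheres
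$D_p$ below it and $U_p$ above it, to a chain that runs from $F_-$ to $F_+$.
So $0\leq f\leq h$. Now \eqref{sphere}, applied to $D_p$ and $U_p$, gives
\eqref{bounds}.

Apply the localization theorem to $\tilde A(\tilde A-ht)$, whose integral
over $M$ is $A\cdot A$. A point $p\in P$ has $e(\nu_p)=-u_pv_pt^2$, so it
contributes $\tau_p$. An isolated extremum contributes zero. If $F_\pm$ is a
surface, then the class restricts on it to $\pm ht\,A|_{F_\pm}$. The normal
weight is $\mp1$, so $e(\nu_{F_\pm})=\pm t+c_1(\nu_{F_\pm})$, and the
contribution is $h\,(A\cdot F_\pm)$. This proves \eqref{square}.

Finally, if $h$ were zero then $f$ would vanish identically, and
\eqref{square} would give $A\cdot A=0$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

Let $N=1/\eps$ be an integer, and fix a circle action on $(M_k,\omega_\eps)$.
We apply Lemma~\ref{identity} twice, first to $\Omega$ and then to $L$.

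\begin{Lemma} \label{volume}
$2k<N^2$.
\end{Lemma}

\begin{proof}
The class $\Omega$ is integral, so $\Omega\cdot C\geq1$ for every invariant
curve $C$. For $A=\Omega$, Lemma~\ref{identity} therefore gives $h\geq1$ and
$\tau_p\geq1$ for all $p\in P$. Also, $\chi(F_\pm)\leq1+\Omega\cdot F_\pm$,
whether $F_\pm$ is a point or a surface. By \eqref{euler} and \eqref{square},
$$ k+3\leq 2+\Omega\cdot F_-+\Omega\cdot F_++|P|
      \leq 2+\Omega\cdot\Omega=2+N^2-k . \qedhere $$
\end{proof}

\begin{Lemma} \label{degree}
Suppose that $N\geq3$. Then no invariant curve has negative degree, and an
invariant curve of degree zero lies in one of the classes $E_i$. Distinct
invariant curves of degree zero are disjoint and lie in distinct classes.
\end{Lemma}

\begin{proof}
Let $C=-\delta L-\sum m_iE_i$ be an invariant curve with $\delta\geq0$. Put
$S=-\sum m_i$ and $Q=\sum m_i^2$. By \eqref{numerical},
\begin{equation} \label{QS}
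   Q+S\leq\delta^2+3\delta+2 \qquad\text{and}\qquad S>N\delta .
\end{equation}
So $S\geq3\delta+1$. By the Cauchy--Schwarz inequality and
Lemma~\ref{volume}, $Q\geq S^2/k>2\delta^2$, so $Q\geq2\delta^2+1$. These
bounds are compatible with \eqref{QS} only if $\delta=0$ and $Q=S=1$. This
means that $C=E_i$ for some $i$.

Distinct invariant curves in the classes $E_i$ and $E_j$ cannot meet, by
Lemma~\ref{curves} and because $E_i\cdot E_j\leq0$. Hence $E_i\cdot E_j=0$,
and $i\neq j$.
\end{proof}

When $N\geq3$, we may thus take $A=L$ in Lemma~\ref{identity}. From now on,
$f$, $h$ and $\tau_p$ refer to this class. We have $h\geq1$ and
\begin{equation} \label{one}
   1=h\,(\deg F_-+\deg F_+)+\sum_{p\in P}\tau_p ,
\end{equation}
where all the terms are non-negative and a point has degree zero. For
$0\leq j\leq h$, let $\chi_j$ be the Euler characteristic of the set of fixed
points at which $f=j$. By \eqref{euler},
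\begin{equation} \label{total}
   k+3=\chi_0+\chi_1+\cdots+\chi_h .
\end{equation}

\begin{Lemma} \label{count}
Suppose that $N\geq3$.
\begin{enumerate}
\item If $\deg F_-=0$, then $\chi_0\leq2$.
\item If $\deg F_-=1$, then $\chi_0<N+2$.
\item $\sum_{0<j<h}\chi_j\leq2$.
\end{enumerate}
Parts (1) and (2) also hold with $F_+$ and $\chi_h$ in place of $F_-$ and
$\chi_0$.
\end{Lemma}

\begin{proof}
Let $P_0=\{p\in P \mid f(p)=0\}$, so that $\chi_0=\chi(F_-)+|P_0|$. For
$p\in P_0$, the sphere $D_p$ has degree zero, by \eqref{bounds}. If its lower
pole $q$ were interior, then $q$ would belong to $P_0$, and $D_p$ and $D_q$
would be distinct curves of degree zero that meet. Lemma~\ref{degree} forbids
this. So the spheres $D_p$, for $p\in P_0$, all meet $F_-$. By
Lemma~\ref{degree}, they are disjoint and lie in distinct classes $E_i$.

If $F_-$ is a point, then at most one of these disjoint spheres can contain
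it, so $|P_0|\leq1$. If $F_-$ is a surface of degree zero, then none of them
can meet it, so $P_0$ is empty. In both cases $\chi_0\leq2$, which is (1).

If $F_-=L-\sum m_iE_i$, then \eqref{numerical} shows that each $m_i$ is $0$
or $1$ and that $\sum m_i<N$. If $p\in P_0$ and $D_p$ lies in the class
$E_i$, then $m_i=F_-\cdot D_p>0$, by Lemma~\ref{curves}. So
$|P_0|\leq\sum m_i<N$, which gives (2). The statements for $F_+$ are proved
in the same way, with $U_p$ in place of $D_p$.

For (3), call a fixed point $p$ a \emph{middle point} if $0<f(p)<h$. Such a
point is interior and has $\tau_p>0$. We must show that there are at most two
middle points. Let $p$ be one. If $D_p$ and $U_p$ both have positive degree,
then $\tau_p\geq1$, and by \eqref{one} there is no other.

Otherwise, $p$ is a pole of a gradient sphere $C$ of degree zero. Let $x$ and
$y$ be the lower and upper poles of $C$, and let $w$ be its speed. By
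\eqref{sphere}, $f(x)=f(y)$, so both poles are middle points. Since
$c_1\cdot C=c_1\cdot E_i=1$, equation \eqref{chern} gives $w=v_x+u_y$. The
spheres $D_x$ and $U_y$ meet $C$, so they have positive degree, by
Lemma~\ref{degree}. By \eqref{bounds}, $f(x)\geq v_x$ and
$h-f(x)=h-f(y)\geq u_y$. Therefore
$$ \tau_x+\tau_y
   =f(x)\,(h-f(x))\left(\frac1{wv_x}+\frac1{wu_y}\right)
   =\frac{f(x)\,(h-f(x))}{v_xu_y}\geq1 . $$
By \eqref{one}, $x$ and $y$ are the only middle points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a circle acts on $(M_k,\omega_\eps)$. If $N\leq2$, then
$k\leq1$ by Lemma~\ref{volume}, and both conclusions of the theorem hold. Let
$N\geq3$. By \eqref{one}, there are two cases.

In the first case, $\deg F_-=\deg F_+=0$. Then \eqref{total} and
Lemma~\ref{count} give $k+3\leq2+2+2$. So $k\leq3$, and in particular
$k-1<N$.

In the second case, $h=1$, one of $F_\pm$ has degree one, and the other has
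degree zero. Then $k+3=\chi_0+\chi_1<(N+2)+2$, so again $k-1<N$. This proves
part (2).

Now suppose that a two dimensional torus $T$ acts. Its isotropy
representation at a fixed point is faithful, so the two weights there are
linearly independent and the fixed point is isolated. Only finitely many
subgroups of $T$ occur as stabilizers, and a proper closed subgroup of $T$
contains at most one circle subgroup. So some circle subgroup has the same
fixed points as $T$. For this circle, $F_-$ and $F_+$ are points. Either
$N\leq2$ or we are in the first case above, so $k\leq3$. This proves part
(1).
\end{proof}

\begin{Remark}
For $N\geq3$, both cases of the proof occur with the largest $k$ that they
allow; see \cite[Section 3]{KK}. For the first, blow up the three fixed
points of a generic linear action on $\CP^2$. For the second, start with a
linear action that fixes a line, and blow up the isolated fixed point and
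$N-1$ points of the line.
\end{Remark}

\begin{Remark}
The same proof gives both conclusions of Theorem~\ref{main} for every real
$\eps\leq1/4$, a range covered by holomorphic methods in \cite{pinsonnault}.
Indeed, for $N\geq3$ the integrality of $N$ entered only through the use of
Lemma~\ref{volume} in Lemma~\ref{degree}. If $N\geq4$, it suffices to know
that $k<N^2$, which holds because $\Omega\cdot\Omega>0$. We then have
$S\geq4\delta+1$ and $Q\geq\delta^2+1$, and \eqref{QS} again forces
$\delta=0$ and $Q=S=1$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AH}
K.~Ahara and A.~Hattori, \emph{4-dimensional symplectic $S^1$-manifolds
admitting moment map}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{38}
(1991), 251--298.

\bibitem{atiyah}
M.~F.~Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math.
Soc. \textbf{14} (1982), 1--15.

\bibitem{AB}
M.~F.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology},
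Topology \textbf{23} (1984), 1--28.

\bibitem{audin}
M.~Audin, \emph{Hamiltoniens p\'eriodiques sur les vari\'et\'es symplectiques
compactes de dimension 4}, Lecture Notes in Math. \textbf{1416}, Springer,
1990, 1--25.

\bibitem{BV}
N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques \'equivariantes.
Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci.
Paris S\'er. I Math. \textbf{295} (1982), 539--541.

\bibitem{karshon}
Y.~Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds},
Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem{KK}
Y.~Karshon and L.~Kessler, \emph{Circle and torus actions on equal symplectic
blow-ups of $\CP^2$}, Math. Res. Lett. \textbf{14} (2007), 807--823;
arXiv:math/0501011.

\bibitem{finite}
Y.~Karshon, L.~Kessler and M.~Pinsonnault, \emph{A compact symplectic
four-manifold admits only finitely many inequivalent toric actions}, J.
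Symplectic Geom. \textbf{5} (2007), 139--166.

\bibitem{counting}
Y.~Karshon, L.~Kessler and M.~Pinsonnault, \emph{Counting toric actions on
symplectic four-manifolds}, arXiv:1409.6061.

\bibitem{kessler}
L.~Kessler, \emph{Torus actions on small blowups of $\CP^2$}, Pacific J.
Math. \textbf{244} (2010), 133--154.

\bibitem{LP}
F.~Lalonde and M.~Pinsonnault, \emph{The topology of the space of symplectic
balls in rational 4-manifolds}, Duke Math. J. \textbf{122} (2004), 347--397;
arXiv:math/0207096.

\bibitem{LL}
J.~Li and T.-J.~Li, \emph{Symplectic $(-2)$ spheres and the symplectomorphism
group of small rational 4-manifolds, I}, arXiv:1611.07436.

\bibitem{MS}
D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, second
edition, Oxford University Press, 1998.

\bibitem{milnor}
J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math.
Studies \textbf{61}, Princeton University Press, 1968.

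\bibitem{pinsonnault}
M.~Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of
4-dimensional symplectic manifolds}, J. Mod. Dyn. \textbf{2} (2008),
431--455; arXiv:math/0612565.

\bibitem{tolman}
S.~Tolman, \emph{On a symplectic generalization of Petrie's conjecture},
Trans. Amer. Math. Soc. \textbf{362} (2010), 3963--3996.

\end{thebibliography}

\end{document}
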